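\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\cX}{{\cal X}}
\newcommand{\tX}{\tilde{\cal X}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}
\newcommand{\tH}{\tilde{\cal H}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A DIRECT PROOF OF THE REGULARITY OF GEODESIC RAYS
ASSOCIATED TO TEST CONFIGURATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Phong and Sturm that every test
configuration gives rise to a geodesic ray of class $C^{1,1}$. The full real
Hessian of the Perron envelope is bounded directly, up to the boundary and
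across the central fiber. No approximating Monge-Amp\`ere equation is used.
The bound comes from a maximum principle on a circle bundle and one explicit
barrier.
\end{abstract}

\section{Introduction}

Let $L$ be an ample line bundle on a compact connected complex manifold $X$
of dimension $n$, and let $\tH$ be the space of metrics on $L$ with positive
curvature. Geodesics for the Riemannian structure of Mabuchi \cite{M} on
$\tH$ are rotation invariant solutions of a homogeneous complex
Monge-Amp\`ere equation \cite{S,D}. Phong and Sturm \cite{PS07} attached a
$C^{1,1}$ geodesic ray to each test configuration and each initial point, by
solving this equation on a resolution $\tX$ of the total space.

\medskip
Once $\tX$ has been given a suitable K\"ahler form, the known route to
regularity has three stages:

\smallskip
1) Non-degenerate equations are solved smoothly by the continuity method.

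2) The gradients and Laplacians of the solutions are bounded uniformly.

3) Their real Hessians are bounded uniformly.

\smallskip
The first stage rests on the work of Yau \cite{Y}, Caffarelli, Kohn,
Nirenberg and Spruck \cite{CKNS}, and Guan \cite{G}. The second is due to
Chen \cite{Ch}, with complements by B\l ocki \cite{Bl}. These two stages are
the ones invoked in \cite{PS07}, and they bound the complex Hessian. The third
was carried out by Chu, Tosatti and Weinkove \cite{CTW1}, by a delicate
computation with the largest eigenvalue of the real Hessian.

\medskip
In this note we prove the theorem, with the bound on the real Hessian, without
any of these stages. We work with the Perron envelope $\Phi$ from the start.
It defines a metric on an ample line bundle over $\tX$, and hence a unit circle
bundle $\Sigma$ in the dual bundle. The argument runs as follows:

\smallskip
A) Plurisubharmonic functions obey the maximum principle on $\Sigma$.

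B) By A) and a barrier, $\Phi$ has a Taylor expansion with quadratic error at
the boundary.

C) By A) again, the resulting bound for second differences spreads to the
interior.

\smallskip
These are Lemmas \ref{max}, \ref{bdry} and \ref{reg}. The only equation solved
along the way is a linear Poisson equation. Otherwise we use textbook facts on
plurisubharmonic functions and algebraic varieties and, for uniqueness, the
Bedford-Taylor comparison principle in a ball.

\medskip
The idea of comparing an envelope with the average of two of its translates is
due to Bedford and Taylor \cite{BT}. The closest earlier work is that of Berman
\cite{B09,B14}, who produced the translations from holomorphic vector fields on
the dual line bundle, and made the translates homogeneous by means of a supremum
along the fibers. We borrow both ideas. For a product of $X$ with a domain,
\cite{B14} bounds the second derivatives in the directions of $X$, and all second
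derivatives locally in the interior if the domain is a ball. Near the central
fiber of a test configuration we must use flows which do not preserve the
boundary, so the missing ingredient is B). What we add is this step, together
with the formulation A), which drives both B) and C) and is in the spirit of
Rossi's local maximum principle \cite{R}. The background metric in
Lemma \ref{metric} is that of \cite{PS07}, and Lemma \ref{speed}(i) is due to
Berndtsson \cite{Bn}; we prove both. Our argument uses projectivity and rotation
invariance, so it does not replace \cite{CTW1} on general K\"ahler manifolds.
For other constructions of rays from test configurations, and their regularity,
see \cite{CT,PS09,CTW2}.

\section{Statement of theorem}

Put $d^c=\frac{\sqrt{-1}}4(\bar\partial-\partial)$, so that
$dd^c=\frac{\sqrt{-1}}2\partial\bar\partial$. The curvature of a metric $h$ is
$-dd^c\log h$. We write psh for plurisubharmonic. A function is $\Om$-psh if its
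sum with each local potential of $\Om$ is psh.

\medskip
A test configuration $T$ consists of a flat proper morphism $\cX\to\C$, a
fiberwise ample line bundle $\cL\to\cX$, and an action $\rho$ of $\C^\times$ on
$\cL\to\cX$ lifting multiplication on $\C$, with $(X,L)$ as the fiber over $1$.
It is trivial if it is equivariantly isomorphic to $(X\times\C,L\times\C)$ with
the action on the factor $\C$ only. As in \cite{PS07}, we fix an equivariant
resolution $p:\tX\to\cX$ which is a composite of blow-ups with centers lying over
$0$. Let $w:\tX\to\C$ be the projection, and set
\[
D=\{|w|\le1\},\qquad D^\times=D\setminus\{0\},\qquad
\tX_D=w^{-1}(D),\qquad M=X\times D^\times .
\]
The action identifies $\{w\ne0\}$ with $X\times\C^\times$, and $p^*\cL$ with the
pull-back of $L$ over this set. In particular $M\subset\tX_D$. Fix $h_0\in\tH$,
with curvature $\omega_0$, and let $\Om_0$ be the pull-back of $\omega_0$ to
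$X\times\C$.

\begin{theorem}\label{main}
There is a function $\Psi:M\to\R$, of class $C^{1,1}$ on compact subsets of $M$
(boundary included), with the following properties.

\smallskip
{\rm(a)} $\Om_0+dd^c\Psi\ge0$.

\smallskip
{\rm(b)} $(\Om_0+dd^c\Psi)^{n+1}=0$ on $M$, and $\Psi=0$ on $X\times\partial D$.

\smallskip
{\rm(c)} There are a smooth K\"ahler form $\Om$ on $\tX$ and a function
$\Phi\in C^{1,1}(\tX_D)$ such that $\Om+dd^c\Phi$ is non-negative, restricts to
$\Om_0+dd^c\Psi$ on $M$, and satisfies $(\Om+dd^c\Phi)^{n+1}=0$ on $\tX_D$.

\smallskip
{\rm(d)} $\Psi$ is rotation invariant. With $\phi_t=\Psi(\cdot,e^{-t})$, the
metrics $h_0e^{-\phi_t}$, $t\ge0$, form a $C^{1,1}$ geodesic ray starting at
$h_0$:
\begin{equation}\label{geo}
\ddot\phi-g_{\phi_t}^{j\bar k}\dot\phi_j\dot\phi_{\bar k}=0 ,
\end{equation}
where $g_{\phi_t}=-\partial\bar\partial\log(h_0e^{-\phi_t})$. The ray has
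infinite length unless $T$ is trivial.

\smallskip
Moreover $\Psi=\Phi_0+\Phi$, where $\Phi_0$ is the potential of $\Om$ given by
Lemma \ref{metric}, and $\Psi$ is the only continuous function satisfying
{\rm(a)} and {\rm(b)} for which $\Psi-\Phi_0$ is bounded.
\end{theorem}

Here $C^{1,1}$ means that the first derivatives are Lipschitz. Since $g_{\phi_t}$
may degenerate, (\ref{geo}) is understood as usual to hold almost everywhere after
multiplication by $\det g_{\phi_t}$. Uniqueness requires a normalization at $w=0$,
because (a)--(c) are unaffected by adding a multiple of $\log|w|$ to $\Psi$. In
\cite{PS07} it is proved with $\Om$ and $\Phi_0$ fixed and with
$\Psi-\Phi_0\in C^{1,1}(\tX_D)$. The statement above includes this.

\section{Proof of theorem}

Throughout, $t=-\log|w|$, and $C,c$ denote positive constants depending only on
the fixed data. We begin with the background metric.

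\begin{lemma}\label{metric}
{\rm(i)} There are an effective divisor $E$ supported in $\{w=0\}$, non-zero unless
$p$ is an isomorphism, and a positive integer $m$ exceeding all the coefficients
of $E$, such that $A=p^*\cL^m(-E)$ is ample.

{\rm(ii)} There is a smooth rotation invariant function $\Phi_0$ on
$X\times\C^\times$, equal to $\alpha(|w|^2-1)$ for $|w|\ge1/e$ with $\alpha$ a
constant, such that $h_0^me^{-m\Phi_0}$ extends to a smooth metric $H$ of positive
curvature on $A$. Thus $\Om=\Om_0+dd^c\Phi_0$ extends to a K\"ahler form on $\tX$.
\end{lemma}

\noindent{\it Proof.}
The bundle $\cL$ is ample, as the base is affine. Let $q:W'\to W$ be the blow-up
of an ideal $I$, with exceptional divisor $E'$, and let $B$ be ample on $W$. For
some $k$, sections $f_0,\dots,f_N$ generate $B^k\otimes I$. They imbed $W'$ in
$W\times{\bf P}^N$, and $\cO(1)$ restricts to $q^*B^k(-E')$. Hence
$q^*B^{k+1}(-E')$ is ample. Induction gives (i); we may increase $m$ since a power
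of $p^*\cL$ is globally generated.

The components of $E$ are invariant, since $\C^\times$ is connected, so $\rho$ acts
on $A$. Averaging the logarithm of a Fubini-Study metric over $S^1$ gives an
invariant metric of positive curvature on $A$. Write it as $h_0^me^{-mg}$ where
$w\neq0$. Let $0\le\eta(|w|)\le1$ be a cut-off function equal to $1$ near $0$ and
to $0$ for $|w|\ge1/e$. The form $\Om_0+dd^c(\eta g)$ is K\"ahler near the central
fiber, positive along every other fiber, and equal to $\Om_0$ for $|w|\ge 1/e$.
So $\Phi_0=\eta g+\alpha(|w|^2-1)$ works for large $\alpha$. Q.E.D.

\bigskip
Let $\cF$ be the family of upper semi-continuous functions on $\tX_D$ which are
$\Om$-psh for $|w|<1$ and non-positive for $|w|=1$. Define
\[
\Phi=\sup_{f\in\cF}f,\qquad \Psi=\Phi_0+\Phi,\qquad \phi_t=\Psi(\cdot,e^{-t}).
\]
The family contains $0$. Its members lie below the smooth solution $G$ of the
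linear equation ${\rm tr}_\Om(\Om+dd^cG)=0$ with zero boundary values. Hence
\begin{equation}\label{c0}
0\le\Phi\le G\le C(1-|w|).
\end{equation}
So the upper semi-continuous regularization of $\Phi$ lies in $\cF$, and therefore
equals $\Phi$. As $\cF$ is rotation invariant, so is $\Phi$. Finally, $\Phi$ is
{\it maximal}: if $V\subset\{|w|<1\}$ is open, and $f$ is upper semi-continuous on
$\bar V$ and $\Om$-psh on $V$, then
\begin{equation}\label{maximal}
f\le\Phi\ \hbox{ on }\partial V\quad\Longrightarrow\quad f\le\Phi\ \hbox{ on }V.
\end{equation}
Indeed, replacing $\Phi$ by $\max(f,\Phi)$ on $V$ gives a member of $\cF$.

\medskip
Now let $Y$ be the total space of $A^{-1}$ with the zero section removed. We regard
functions on $\tX$ as functions on $Y$. Set
\[
\psi(y)=\frac1m\log|y|^2_{H^{-1}},\qquad u=\psi+\Phi,\qquad \Sigma=\{u=0\}.
\]
In a local trivialization, $y=(z,\lambda)$ and
$\psi=\sigma(z)+\frac1m\log|\lambda|^2$, with $dd^c\sigma=\Om$. Thus $u$ is psh
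for $|w|<1$. Also $dd^ce^\psi=e^\psi(\Om+d\psi\wedge d^c\psi)$, so $e^\psi$ is
strictly psh on $Y$. With $R=\sup\Phi+3$, we introduce the compact sets
\[
S_r=\{y\in Y:\ |w|\le r,\ |\psi|\le R\},\qquad 0<r\le1 .
\]

\begin{lemma}\label{max}
Assume that the restriction of $\Phi$ to $\{|w|=r\}$ is continuous. Let $v$ be
bounded and upper semi-continuous on $S_r$, and psh in its interior. If $v\le0$ on
$\Sigma\cap\{|w|=r\}$, then $v\le0$ on $\Sigma\cap\{|w|\le r\}$.
\end{lemma}

\noindent{\it Proof.}
After subtracting an arbitrarily small constant, we may assume that $v<0$ on
$\Sigma\cap\{|w|=r\}$. For $z\in\tX$ with $|w(z)|\le r$, put
\[
\gamma(z)=\max\ e^{-u}(1+u+\ep v),
\]
the maximum being taken over the fiber of $S_r$ above $z$. The function
$e^{-s}(1+s)$ increases to the value $1$ at $s=0$ and then decreases. Since $u$ and
$v$ are bounded, we can fix $\ep>0$ so small that:

\smallskip
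(1) $\gamma>0$, and the maximum is attained where $|u|\le1$, hence where
$|\psi|\le R-2$;

(2) $\gamma\le1$ for $|w|=r$.

\smallskip\noindent
For (2), note that only the compact set $S_r\cap\{|w|=r,\ v\ge0\}$ matters, and that
on this set $u$ is continuous and nowhere zero.

We claim that the upper semi-continuous function $f=\Phi+\log\gamma$ is $\Om$-psh
for $|w|<r$. Trivialize $A$ over a coordinate ball in this region, let $z_0$ be any
point of the ball, and let $K=\{\lambda:|\psi(z_0,\lambda)|\le R-1\}$. By (1), for
$z$ near $z_0$,
\[
e^{\sigma(z)+f(z)}=\max_{\lambda\in K}\ |\lambda|^{-2/m}\,(1+u+\ep v)(z,\lambda).
\]
This is an upper semi-continuous supremum of psh functions of $z$. So
$e^{\sigma+f}$ is psh on the ball. By changing the trivialization, we see that
$e^{\sigma+f-{\rm Re}\,q}$ is psh for every holomorphic polynomial $q$.
Consequently, an inequality $\sigma+f\le{\rm Re}\,q$ which holds on the boundary of
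a disk in a complex line holds on the disk. This means that $\sigma+f$ is psh, as
claimed.

By (2) and (\ref{maximal}), $f\le\Phi$, that is, $\gamma\le1$ everywhere. At a point
of $\Sigma$ this gives $1+\ep v\le1$. Q.E.D.

\bigskip
We shall apply Lemma \ref{max} to translates of $u$. The translations are obtained
as in \cite{B09,B14}.

\begin{lemma}\label{flow}
There are holomorphic maps $F_a$ and $F_a'$ from a neighborhood of $S_1$ to $Y$,
depending holomorphically on a small parameter $a\in\C^\ell$ and equal to the
identity for $a=0$, with the following properties.

{\rm(i)} If $y\in S_1$ and ${\rm dist}(y,y')\le c$, then $y'=F_a(y)$ for some $a$
with $|a|\le C\,{\rm dist}(y,y')$.

{\rm(ii)} $w\circ F_a'=w$, and {\rm(i)} holds for $F_a'$ provided that $w(y')=w(y)$
and $|w(y)|\ge1/e$.
\end{lemma}

\noindent{\it Proof.}
The tangent bundle of $Y$ is the pull-back of a vector bundle $\cT$ on $\tX$,
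namely its quotient by scalar multiplication in $A^{-1}$. Let $\cT'$ be the kernel
of $dw:\cT\to\cO$. It is a coherent sheaf, and a subbundle where $w\ne0$. As $A$ is
ample, for large $k$ each of $\cT\otimes A^k$ and $\cT'\otimes A^k$ is generated by
finitely many sections. The pull-back of $A$ to $Y$ is trivial, so these sections
are holomorphic vector fields $V_j$, respectively $V_j'$, on $Y$. The $V_j$ span
$TY$. The $V_j'$ annihilate $w$, and span $\ker dw$ where $w\ne0$. Let $F_a$ and
$F'_a$ be the time-one flows of $\sum a_jV_j$ and $\sum a_jV_j'$. The lemma follows
from the implicit function theorem and compactness. Q.E.D.

\begin{lemma}\label{bdry}
Let $d$ be the distance on $(X,\omega_0)$. For $0\le t\le1$ and $x,x'\in X$,
\begin{equation}\label{tang}
|\phi_t(x)-\phi_t(x')|\le C\,t\,d(x,x').
\end{equation}
Moreover, there is a Lipschitz function $\beta$ on $X$ such that, for $0\le t\le1$,
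\begin{equation}\label{taylor}
|\Phi(x,w)-t\beta(x)|\le Ct^2 .
\end{equation}
\end{lemma}

\noindent{\it Proof.}
The $C^2$ norm of $\psi-\psi\circ F_a'$ on $S_1$ is $O(|a|)$, and $e^\psi$ is
strictly psh. So for $C$ large and independent of $a$, the function
\begin{align*}
v&=\psi+\Phi\circ F_a'+C|a|(e^\psi-1)\\
 &=u\circ F_a'+(\psi-\psi\circ F_a')+C|a|(e^\psi-1)
\end{align*}
is psh in the interior of $S_1$. It vanishes on $\Sigma\cap\{|w|=1\}$, since
$\Phi$, $\Phi\circ F'_a$ and $\psi$ all vanish there. By Lemma \ref{max} with $r=1$,
we have $v\le0$ on $\Sigma$. As $\psi=-\Phi$ on $\Sigma$, this reads
\[
\Phi\circ F_a'-\Phi\le C|a|(1-e^{-\Phi})\le C|a|\,\Phi\qquad\hbox{on }\Sigma .
\]
Now $\Phi\le Ct$ by (\ref{c0}), every point of $\tX_D$ lies below a point of
$\Sigma$, and $\Phi_0$ does not depend on $x$ when $t\le1$. Hence
Lemma \ref{flow}(ii) gives (\ref{tang}) for nearby $x,x'$, and so for all $x,x'$.

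The function $\Psi(x,\cdot)$ is subharmonic and radial, so $\phi_t(x)$ is convex in
$t$. Also $|\phi_t|\le Ct$ for $t\le 1$. Thus $\phi_t/t$ decreases to a finite limit
$b$ as $t\downarrow0$, and $b$ is Lipschitz by (\ref{tang}). We claim that
\begin{equation}\label{normal}
0\le\phi_s-sb\le C_1s^2\qquad(0<s\le1).
\end{equation}
Only the upper bound needs proof. Fix a smooth function $\delta$ on $X\times X$
which equals $d^2$ near the diagonal and is positive off it. Given $x_0\in X$, let
$\chi$ be a small negative multiple of $\delta(\cdot,x_0)$. We can arrange, with $c$
independent of $x_0$, that
\[
\omega_0+dd^c\chi\ge0,\qquad\chi(x_0)=0,\qquad\chi\le-c\,d(\cdot,x_0)^2 .
\]
Let $C_1=C^2/(4c)$, with $C$ as in (\ref{tang}), and consider the barrier
\[
Q(x,w)=\chi(x)+\frac ts\,\bigl(\phi_s(x_0)-C_1s^2\bigr).
\]
It is $\Om_0$-psh, because $t$ is pluriharmonic. For $t=0$ we have $Q\le0=\Psi$.
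For $t=s$,
\[
Q\le\phi_s(x_0)-c\,d(x,x_0)^2-C_1s^2\le\phi_s(x_0)-Cs\,d(x,x_0)\le\phi_s(x).
\]
Applying (\ref{maximal}) to $Q-\Phi_0$, we find $Q\le\Psi$ for $0<t<s$. Put $x=x_0$,
divide by $t$, and let $t\to0$. The result is $\phi_s(x_0)/s-C_1s\le b(x_0)$, which
is (\ref{normal}). Since $\Phi=\phi_t+\alpha(1-e^{-2t})$ for $t\le1$, we obtain
(\ref{taylor}) with $\beta=b+2\alpha$. Q.E.D.

\begin{lemma}\label{reg}
The function $\Phi$ is in $C^{1,1}(\tX_D)$, and $(\Om+dd^c\Phi)^{n+1}=0$.
\end{lemma}

\noindent{\it Proof.}
Choose $C_0$ with $|w\circ F_a-w|\le C_0|a|$ on $S_1$. For small $a\ne0$, put
$r=1-2C_0|a|$. Then $u\circ F_a$ and $u\circ F_{-a}$ are bounded and psh near $S_r$.
We claim that
\begin{equation}\label{diff}
u\circ F_a\le C|a|,\qquad u\circ F_a+u\circ F_{-a}\le C|a|^2
\qquad\hbox{on }\Sigma\cap\{|w|\le r\}.
\end{equation}
By (\ref{tang}) and rotation invariance, $\Phi$ is continuous on $\{|w|=r\}$. So by
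Lemma \ref{max} it suffices to check (\ref{diff}) at a point $y\in\Sigma$ lying above
some $(x_0,w)$ with $|w|=r$. At the three points $y$, $F_a(y)$, $F_{-a}(y)$, both $t$
and $d(x,x_0)$ are $O(|a|)$. Since $\beta$ is Lipschitz, (\ref{taylor}) shows that at
these points
\[
u=\psi+\beta(x_0)\,t+O(|a|^2).
\]
The function $\psi+\beta(x_0)t$ is smooth there, with bounds independent of $x_0$.
As $u(y)=0$, Taylor's formula in $a$ gives (\ref{diff}).

Cover $\tX_D$ by finitely many coordinate balls in $\tX$, each relatively compact in
a larger one over which $A$ is trivialized, and write $U=\sigma+\Phi$. Let $z$ be a
point of one of these balls with $|w(z)|<1$, and choose $y=(z,\lambda)\in\Sigma$.
Note that $c\le|\lambda|\le C$, and that $u(z',\lambda)=U(z')-U(z)$. If
$\xi\in\C^{n+1}$ and $0<|\xi|\le c(1-|w(z)|)$, then Lemma \ref{flow}(i) gives $a$
such that
\[
F_a(y)=(z+\xi,\lambda),\qquad |a|\le C|\xi|,\qquad |w(z)|\le1-2C_0|a| .
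\]
The first inequality in (\ref{diff}) becomes $U(z+\xi)-U(z)\le C|\xi|$. So $\Phi$ is
locally Lipschitz on $\{|w|<1\}$, with a uniform constant. Since
$F_{-a}(y)=(z-\xi,\lambda)+O(|\xi|^2)$, the second inequality now gives
\[
U(z+\xi)+U(z-\xi)-2U(z)\le C|\xi|^2 .
\]
Hence $\partial_\xi^2U\le C$ in the sense of distributions, where $\partial_\xi$ is
the real derivative along any unit vector $\xi$. As $U$ is psh, we also have
$\partial_\xi^2U\ge-\partial_{\sqrt{-1}\xi}^2U\ge-C$. The real Hessian of $\Phi$ is
therefore bounded on $\{|w|<1\}$. The boundary is smooth, and $\Phi$ is continuous
there by (\ref{c0}), so $\Phi\in C^{1,1}(\tX_D)$.

Mollification shows that, for $U$ of class $C^{1,1}$, the Bedford-Taylor powers of
$dd^cU$ are the pointwise powers. By Rademacher's theorem, $U$ has a second order
Taylor expansion at almost every point. Suppose that $dd^cU>0$ at such a point
$z=0$. Then $U\ge{\rm Re}\,q+\ep|z|^2$ near $0$, for some $\ep>0$ and some holomorphic
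polynomial $q$ with $q(0)=U(0)$. On a small sphere $|z|=\nu$ we get
$U\ge{\rm Re}\,q+\ep\nu^2$. By (\ref{maximal}) this also holds at $0$, which is
absurd. So $(dd^cU)^{n+1}=0$. Q.E.D.

\bigskip
This settles existence and regularity. The last two lemmas concern uniqueness and
the length of the ray.

\begin{lemma}\label{comp}
Let $\Psi_1,\Psi_2$ be continuous $\Om_0$-psh functions on $M$ with $\Psi_j-\Phi_0$
bounded. If $(\Om_0+dd^c\Psi_2)^{n+1}=0$, and $\Psi_1\le\Psi_2$ for $|w|=1$, then
$\Psi_1\le\Psi_2$ on $M$.
\end{lemma}

\noindent{\it Proof.}
We use the following case of the comparison principle \cite{BT}: if $P_1,P_2$ are
continuous on a closed ball in $\C^{n+1}$ and psh inside, $(dd^cP_2)^{n+1}=0$, and
$P_1\le P_2$ on the sphere, then $P_1\le P_2$ on the ball.

Put $f_j=\Psi_j-\Phi_0$. Adding the same constant to both, we may assume $f_1\ge0$.
If the lemma fails, then for some small $\ep>0$ the function $(1-\ep)f_1-\ep t-f_2$
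has a positive supremum $N$. This function is non-positive for $t=0$ and tends to
$-\infty$ as $t\to\infty$. So $N$ is attained at the center of a coordinate ball
$\{|z|\le1\}$ in the interior of $M$. For small $\ep'>0$ the function
$\ep\sigma-\ep'|z|^2$ is psh, and hence so is
\[
P_1=\sigma+(1-\ep)f_1-\ep t-N+\ep'(1-|z|^2).
\]
With $P_2=\sigma+f_2$, we have $P_1\le P_2$ on the sphere and $P_1(0)>P_2(0)$, a
contradiction. Q.E.D.

\begin{lemma}\label{speed}
Let $\omega_t=\omega_0+dd^c\phi_t$.

{\rm(i)} The squared speed $\int_X\dot\phi_t^2\,\omega_t^n$ does not depend on
$t\ge0$.

{\rm(ii)} If it vanishes, then $T$ is trivial.
\end{lemma}

\noindent{\it Proof.}
Let $\Theta=\Om_0+dd^c\Psi$ and $\tau=-\log w$. The form $\Theta^n$ is closed, with
locally bounded coefficients, and $\dot\phi$ is locally Lipschitz. The contraction of
$\Theta$ with $\partial/\partial\,{\rm Im}\,\tau$ is $-\frac14d\dot\phi$. Contracting
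the equation $\Theta^{n+1}=0$, we get $d\dot\phi\wedge\Theta^n=0$. So
$\dot\phi^2\Theta^n$ is a closed current, and its integral along $X$ is almost
everywhere equal to a constant. This integral is continuous in $t\ge0$, because
$\phi_t$ and $\dot\phi_t$ vary continuously in the uniform norm, and hence
$\omega_t^n$ varies continuously in the weak topology. This proves (i).

Suppose that the speed vanishes. As $\omega_0>0$, we have $\dot\phi_0=0$. For $s>0$,
the function $\Psi(x,e^{-s}w)$ solves the Monge-Amp\`ere equation with boundary
values $\phi_s$. It differs from $\Phi_0$ by a bounded function, since $H$ and
$\rho(e^{-s})^*H$ are smooth metrics on the same bundle $A$. Lemma \ref{comp},
applied in both directions, gives
\[
|\phi_{t+s}-\phi_t|\le\sup_X|\phi_s|=O(s^2).
\]
Hence $\Psi=0$, and $\Om_0=\Om+dd^c\Phi\le C\Om$ on $M$.

The projection $M\to X$ thus has bounded differential with respect to $\Om$. Removing
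a divisor does not change distances, so the projection extends continuously, and
hence holomorphically, across $\{w=0\}$. We obtain a proper birational equivariant
map $\mu:\tX\to X\times\C$. The identity $\Om+dd^c\Phi=\mu^*\Om_0$ holds on $\tX_D$,
as both sides have bounded coefficients. So $\Phi$ is smooth near the central fiber.
By Stokes' theorem, a curve contracted by $\mu$ would have zero area for $\Om$, which
is impossible. Thus $\mu$ is finite, and it is an isomorphism by Zariski's main
theorem.

Let $X_0=X\times\{0\}$. The identification of $p^*\cL$ with $L$ over $\C^\times$ now
extends to $p^*\cL=L(kX_0)$ for some integer $k$. Also $E=lX_0$ with $0\le l<m$, so
$A=L^m((mk-l)X_0)$. Since $h_0^me^{-m\Phi_0}$ is a smooth metric on $A$ and
$\Phi_0=-\Phi$ is bounded on $M$, we must have $mk=l$. Therefore $k=l=0$. By
Lemma \ref{metric}(i), $p$ is an isomorphism, and $T$ is trivial. Q.E.D.

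\bigskip
\noindent{\it Proof of Theorem \ref{main}.}
Take $\Psi=\Phi_0+\Phi$ as above, so that $\Om_0+dd^c\Psi=\Om+dd^c\Phi$ on $M$. Both
$\Phi_0$ and $\Phi$ are rotation invariant and vanish for $|w|=1$. The regularity of
$\Psi$ and parts (a), (b), (c) then follow from Lemmas \ref{metric} and \ref{reg}.
Uniqueness follows from Lemma \ref{comp}. In the coordinates $(x,\tau)$, the complex
Hessian of the local potential $\Psi-\log h_0$ has determinant
\[
\frac14\,\det g_{\phi_t}\cdot
\bigl(\ddot\phi-g_{\phi_t}^{j\bar k}\dot\phi_j\dot\phi_{\bar k}\bigr),
\]
so (b) gives (\ref{geo}). If $T$ is not trivial, the ray has constant positive speed
on $[0,\infty)$ by Lemma \ref{speed}, and its length is infinite. Q.E.D.

\end{document}
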